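# Tropical $d$-gonal curves: a sharp connectivity threshold and the dimension of the gonality locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan proved that a metric graph has a divisor of degree 2 and rank 1 exactly when it is a harmonic double cover of a tree, and that the bridgeless such graphs of genus $g$ form a locus of dimension $2g-1$. We extend both results to every degree $d$. For $d\ge4$ we determine exactly how much edge or vertex connectivity makes divisors and harmonic morphisms equivalent. We also show that the bridgeless $d$-gonal locus has dimension $(3-2^{2-d})g+O(d)$. For $d\geq 3$ and large $g$, this exceeds the classical dimension $2g+2d-5$.

## 1. Introduction

Let $\Gamma$ be a metric graph of genus $g\ge2$ with no points of valence 1. Its *canonical model* has as vertices the points of valence at least 3, and connectivity always refers to this model. A graph is *$k$-vertex-connected* if it is loopless, has more than $k$ vertices, and stays connected after deleting any fewer than $k$ vertices.

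We call $\Gamma$ *divisorially $d$-gonal* if it has a divisor of degree $d$ and rank at least 1. We call it *$d$-gonal* if some modification of $\Gamma$, obtained by attaching trees, has a finite harmonic morphism of degree $d$ to a metric tree. Using nondegenerate morphisms, as in [C, MZ1], gives the same notion [MZ1, MT]. Taking a fibre shows that a $d$-gonal graph is divisorially $d$-gonal.

### Previous results

Chan's main theorem [C, Theorem 1.3] gives the converse for $d=2$, where no modification is needed. The converse fails for $d=3$, by an example of Luo [ABBR, Example 5.13]. Melo and Zheng proved it for $d=3$ when $\Gamma$ is 3-edge-connected [MZ1], and then whenever no cycle contains three separating vertices [MZ2]. Mascuch and Teixidor i Bigas [MT] proved it in all degrees for graphs that become trees when parallel edges are identified.

Chan also asked for a description of the tropical Brill–Noether loci [C, Problem 1.2]. If bridges are allowed, even the hyperelliptic locus has the full dimension $3g-3$ [LPP]. The following dimensions are known.

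- Bridgeless hyperelliptic curves: $2g-1$ [C, Theorem 1.4].
- 3-edge-connected trigonal curves, for $g\geq4$: $2g+1$ [MZ1].
- Curves with a degree $d$ morphism that also satisfies the local Riemann–Hurwitz inequalities: $\min(2g+2d-5,\,3g-3)$ [CD].

These all equal the classical dimensions, although open sets of bridgeless Brill–Noether special graphs exist [LPP, J].

### New results

**Theorem A.** *Let $d\ge2$. A divisorially $d$-gonal metric graph is $d$-gonal in each of the following cases:*

*(a) it is $d$-edge-connected;*

*(b) $d\ge4$, and it is $(d-1)$-edge-connected with no triangle;*

*(c) $d\ge4$, and it is $(d-1)$-vertex-connected.*

*For every $d\ge3$ there is a $(d-1)$-edge-connected, $(d-2)$-vertex-connected metric graph that is divisorially $d$-gonal but not $d$-gonal.*

So the thresholds in (a) and (c) are best possible, even jointly. For $d=4$, the theorem covers every trivalent 3-edge-connected curve.

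Let $N^{\rm geo}_{g,d}\subseteq N^{\rm div}_{g,d}\subseteq M_g^{\rm tr}$ be the loci of bridgeless metric graphs that are $d$-gonal and divisorially $d$-gonal, respectively.

**Theorem B.** *For all $g,d\ge2$,*
$$\min\Big\{3g-3,\ 3g-\Big\lceil\frac{g+1}{2^{d-2}}\Big\rceil\Big\}\le\dim N^{\rm geo}_{g,d}\le\dim N^{\rm div}_{g,d}\le 3g-\frac{g+d-2}{2^{d-2}}+3d-7 .$$

For $d=2$ both bounds equal Chan's $2g-1$. For $d\ge3$ they determine both dimensions to within $3d-7$, uniformly in $g$. I do not determine the remaining additive constant. For example, the bridgeless trigonal locus has dimension $\frac52g+O(1)$.

The upper bound follows from a statement about individual graphs.

**Theorem C.** *Let $\Gamma$ be bridgeless and divisorially $d$-gonal. Let $\delta$ be the dimension of the $\mathbb Q$-span of the edge lengths of its canonical model. Then*
$$g+d-2\le 2^{d-2}(3g+3d-7-\delta).$$

Indeed, the length vector of $\Gamma$ lies in a rational subspace of dimension $\delta$, and there are only countably many such subspaces. The same bound covers vertex-weighted curves, after replacing weights by loops as in [C].

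## 2. Preliminaries

We view effective divisors as configurations of chips. The coefficient $\operatorname{div}f(p)$ is the sum of the outgoing slopes of $f$ at $p$. For an effective divisor $D$, put $R(D)=\{f: D+\operatorname{div}f\ge0\}$. We use three standard facts.

1. $R(D)$ is closed under pointwise maximum, its elements have uniformly bounded slopes, and it is compact modulo constants [HMY]. So among the elements with a given restriction to a nonempty set, there is a pointwise largest one.
2. $D$ has rank at least 1 if every vertex of some loopless model carries a chip of some effective divisor equivalent to $D$ [L1].
3. For matroids with rank functions $r_1,r_2$ on a set $E$, the largest common independent set has size $\min_{B\subseteq E}\big(r_1(E\setminus B)+r_2(B)\big)$ [E].

Let $\varphi$ be a piecewise linear map from a metric graph to a tree. For a direction $\tau$ at $\varphi(p)$, let $s(p,\tau)$ be the sum of the slopes of the half-edges at $p$ that map to $\tau$. The map is a *finite harmonic morphism* if all slopes are positive integers and $s(p,\tau)$ does not depend on $\tau$.

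The next lemma packages familiar folding and grafting constructions (see [CD, MZ1, MT]).

**Lemma 1.** *Fix a model of $\Gamma$ and a map $\varphi:\Gamma\to T$ to a metric tree that sends each edge $e$ linearly onto a geodesic, with integer slope $\mu(e)\ge0$. Suppose each vertex $p$ is given an integer $m(p)\ge1$ such that $m(p)\ge s(p,\tau)$ for all $\tau$, and $m(p)\ge2$ if there is a loop at $p$. Then $\Gamma$ is $d$-gonal for $d=\sum_p m(p)-\sum_e\mu(e)$.*

*Proof.* Fold each contracted edge isometrically onto a new leg of $T$, and give its midpoint $m=2$. Then subdivide so that edges map onto edges, giving each new vertex $m$ equal to the slope there. These steps preserve the hypotheses and the number $\sum m-\sum\mu$.

For each $p$ and $\tau$, attach at $p$ exactly $m(p)-s(p,\tau)$ copies of the branch of $T$ in direction $\tau$. The extended map is finite and harmonic.

Compute its degree over a vertex $t$ of $T$. Each $p$ contributes $m(p)$ minus the slopes of the edges leaving $p$ towards $t$. Every edge is subtracted exactly once, so the degree is $\sum m-\sum\mu$. ∎

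## 3. From divisors to morphisms

We prove (a)–(c) of Theorem A. Put $k=d$ in case (a), and $k=d-1$ in cases (b) and (c). The canonical model $G$, with vertex set $V$, is then $k$-edge-connected, and
$$d\le k+1,\qquad 2d<3k.$$

Harmonic morphisms are known to correspond to suitable trees inside linear systems [K, L2]. Here the linear system need not be a tree, but we will show that its restriction to $V$ is one.

### 3.1 Coordinates

Call an effective divisor *sparse* if each open edge contains at most one chip. Two chips inside an edge can be pushed apart at equal speed until one reaches a vertex. So every effective divisor is equivalent to a sparse one with at least as many chips at each vertex.

Let $D$ be sparse, of degree $d$ and rank at least 1. For each oriented edge $e=xy$, with reverse $\bar e$ and length $\ell_e$, choose a real number $\theta^0_e=-\theta^0_{\bar e}$ as follows. If the open edge has no chip, $\theta^0_e$ is an integer. Otherwise the fractional part of $\theta^0_e$ is the position of the chip, as a fraction of the way from $x$ to $y$. For $h\in\mathbb R^V$ put
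$$\theta_e(h)=\theta_e^0+\frac{h(x)-h(y)}{\ell_e},\qquad c(x)=D(x)+\sum_{e\text{ from }x}\lceil\theta^0_e\rceil .$$
Note that $\sum_x c(x)=d$.

Extend $h$ to $\Gamma$ with slope $\lceil\theta_e^0-u\rceil-\lceil\theta_e(h)-u\rceil$ at position $u\in(0,1)$ of $e$. This is consistent because $\int_0^1\lceil\theta-u\rceil\,du=\theta$. The divisor $D_h=D+\operatorname{div}h$ has its interior chips prescribed by the numbers $\theta_e(h)$, and
$$D_h(x)=c(x)-\sum_{e\text{ from }x}\lceil\theta_e(h)\rceil. \tag{1}$$
Every sparse divisor equivalent to $D$ has this form, since two sparse divisors that differ by a function vanishing on $V$ are equal.

Let $L=\{h:D_h\ge0\}$ and $T=L/\mathbb R$, the quotient by constants. Then $L$ is closed under maximum and $T$ is compact.

For $x\in V$, let $h_x$ be the largest element of $L$ vanishing at $x$, and let $\varphi(x)\in T$ be its class. By (1), the number $m(x):=D_{\varphi(x)}(x)$ is the maximum of $D_t(x)$ over $t\in T$. Since $D$ has positive rank, $m(x)\ge1$.

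### 3.2 $T$ is a tree

Fix $h\in L$, and call an edge *empty* if $\theta_e(h)\in\mathbb Z$. Call a nonempty proper subset $W\subset V$ *accessible* if every $x\notin W$ has at least as many chips as it has empty edges to $W$.

An accessible set *uses* one chip for each edge of its cut. This is the interior chip if there is one, and otherwise a chip at the endpoint outside $W$. So it uses at least $k$ distinct chips, none of them at a vertex of $W$.

*Distinct accessible sets are disjoint.* A nonempty intersection of accessible sets is accessible, so otherwise we could find accessible sets $W'\subsetneq W$. Each edge between two of the parts $W'$, $W\setminus W'$, $V\setminus W$ would then have its own chip. There are at least $3k/2>d$ such edges, a contradiction.

Let $a\in\mathbb R^V$ be small. By (1), $h+a\in L$ exactly when each $x$ has at least as many chips as it has empty edges $xy$ with $a(y)<a(x)$. In that case every nonempty proper sublevel set of $a$ is accessible, so $a$ takes at most two values.

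Thus, near $h$, the space $T$ is the union of the rays $h-s\mathbf 1_W$, $s\geq0$, over accessible sets $W$. So $T$ is a finite graph, which we metrize by the parameter $s$. Normalizing $\min h=0$, the homotopy $\max(h-s\max h,\,0)$ contracts $T$. Hence $T$ is a tree.

We claim that for $W$ accessible at $t\in T$,
$$W=\{x\in V:\ \varphi(x)\text{ lies in the direction }W\text{ from }t\}. \tag{2}$$
Represent $t$ by $h$ with $h(x)=0$. If $t=\varphi(x)$, maximality of $h_x$ shows that no accessible set contains $x$. Otherwise, let $s$ decrease from $\max(h_x-h)$ to $0$. Then $\max(h,h_x-s)$ traces an injective path from $t$ to $\varphi(x)$, and the accessible set of its initial direction contains $x$. Disjointness now gives (2).

By (2), for $e=xy$ the function $\theta_e$ increases at rate $1/\ell_e$ along the geodesic $[\varphi(x),\varphi(y)]$, and is locally constant off it.

### 3.3 Extending $\varphi$ over the edges

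For $e=xy$ put $\alpha_e=\theta_e(\varphi(x))$ and $\beta_e=\theta_e(\varphi(y))$. The geodesic $[\varphi(x),\varphi(y)]$ has length $\ell_e(\beta_e-\alpha_e)$. Map $e$ onto it with slope
$$\lceil\beta_e-u\rceil-\lceil\alpha_e-u\rceil$$
at position $u$. This does not depend on the orientation. The first slope is $n_e=\lceil\beta_e\rceil-\lceil\alpha_e\rceil$, and the last is $\lfloor\beta_e\rfloor-\lfloor\alpha_e\rfloor$.

Subdivide $e$ at the interior chips of $D_{\varphi(x)}$ and $D_{\varphi(y)}$. At such a point $p$ put
$$m(p)=(\text{slope before }p)+D_{\varphi(x)}(p)=(\text{slope after }p)+D_{\varphi(y)}(p).$$
The hypotheses of Lemma 1 hold at $p$.

A loop at $x$ that is not subdivided is empty for every $t$. Take an effective divisor equivalent to $D$ with a chip inside this loop, and make it sparse. The last push in the loop brings two chips to $x$, so $m(x)\ge2$.

The interior of $e$ contributes
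$$(\lceil\alpha_e\rceil-\lfloor\alpha_e\rfloor)-(\lfloor\beta_e\rfloor-\lfloor\alpha_e\rfloor)=\lceil\alpha_e\rceil+\lceil\alpha_{\bar e}\rceil$$
to $\sum m-\sum\mu$. By (1), the total is $\sum_x c(x)=d$. So Lemma 1 finishes the proof provided that, for every $x\in V$ and every direction $\tau$ at $\varphi(x)$,
$$\sum_{e=xy,\ \varphi(y)\text{ in direction }\tau}n_e\le m(x). \tag{3}$$

### 3.4 When (3) fails

Suppose (3) fails for $x$ and $\tau$. By (1),
$$D_t(x)=m(x)-\sum_{e\text{ from }x}\big(\lceil\theta_e(t)\rceil-\lceil\alpha_e\rceil\big).$$
Each summand is nonnegative and nondecreasing as $t$ moves away from $\varphi(x)$.

Call an edge $e=xy$ occurring in (3) with $n_e>0$ *finished at $t$* if its summand equals $n_e$. Since $D_{\varphi(y)}(x)\geq0$,
$$\text{if }t\in[\varphi(x),\varphi(y)]\text{ and }e\text{ is unfinished at }t,\text{ then }D_t(x)\ge1. \tag{4}$$

The points where $e$ is finished form an open branch of $T$ pointing away from $\varphi(x)$. Any two such branches are nested or disjoint, and a point common to all of them would give (3). So two edges $e_1=xy$ and $e_2=xz$ have disjoint branches.

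Let $t$ be the median of $\varphi(x),\varphi(y),\varphi(z)$. Neither edge is finished at $t$, and $t$ differs from all three points. By (2), there are disjoint sets $X\ni x$, $Y\ni y$, $Z\ni z$ accessible at $t$.

By (4), $D_t$ has a chip at $x$, and $X$ does not use it. Hence $d\ge k+1$. This proves (a).

Now let $d=k+1$. Each of $X,Y,Z$ leaves at most one chip unused. In particular $D_t(x)=1$.

Suppose $e_1$ has an interior chip. The set $Z$ does not use it, so $Z$ uses the chip at $x$. After a short move in direction $Z$, the vertex $x$ has no chip, so $e_2$ is finished by (4). Thus $\lceil\theta_{e_2}\rceil$ jumps at $t$, which means that $e_2$ is empty at $t$. Then $X$ uses a chip at $z$. This is a second chip unused by $Z$, a contradiction.

So $e_1$ is empty, and by symmetry so is $e_2$. Therefore $y$ and $z$ carry chips, and these are the unique chips unused by $Y$ and $Z$ respectively. The set $Y$ must use the chip at $z$, along an empty edge $zy'$ with $y'\in Y$. Since $Z$ is accessible, $y'$ carries a chip, so $y'=y$. Hence $xyz$ is a triangle. This proves (b).

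Each of the other $k-2$ chips is used by all of $X,Y,Z$. An edge lies in at most two of the three cuts, so these chips sit on a set $P$ of at most $k-2$ vertices outside $X\cup Y\cup Z$. Apart from the triangle, every edge leaving $X$, $Y$ or $Z$ ends in $P$.

Thus $P\cup\{x\}$ separates $X\setminus\{x\}$ from $y$, and similarly for $Y$ and $Z$. Also $P$ separates $x$ from every vertex outside $X\cup Y\cup Z\cup P$. If $G$ is $k$-vertex-connected, it follows that $V=P\cup\{x,y,z\}$, so $|V|\le d$. Now apply Lemma 1 to a constant map, with any positive weights of sum $d$. This proves (c). ∎

## 4. Sharpness

The following construction extends Luo's example to every $d\ge3$. All edges have length 1.

Take disjoint vertex sets $P,P_1,P_2,P_3$ of size $d-3$, sets $B_1,B_2,B_3$ of size $d$, and vertices $x_1,x_2,x_3$. Put $A_i=P_i\cup\{x_i\}$, and call $P$, $A_i$ and $B_i$ the *blocks*. The edges are:

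- $d+1$ parallel edges between any two vertices of the same block;
- a triangle $x_1x_2x_3$;
- a perfect matching between $P$ and each $P_i$;
- one edge from each vertex of $B_i$ to $A_i$, with three of these ending at $x_i$ and one at each vertex of $P_i$.

**Edge connectivity.** A cut of fewer than $d$ edges cannot split a block or separate $A_i$ from $B_i$. If it separates $A_i$ from $A_j$, it contains two triangle edges and at least $d-3$ matching edges. Otherwise $d\ge4$ and it cuts off $P$, using $3(d-3)\ge d-1$ edges. So the graph is $(d-1)$-edge-connected.

**Vertex connectivity.** There are $d-2$ disjoint paths from $A_i$ to $B_i$, and from $A_i$ to $A_j$. Any $j$ vertices of $P$ have $3j$ neighbours outside $P$. Since the blocks are complete, deleting at most $d-3$ vertices leaves the graph connected.

**The divisor.** Identify a vertex set with the sum of its elements. Then
$$x_1+x_2+x_3+P\ \sim\ 3x_i+P_i\ \sim\ B_i .$$
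These divisors of degree $d$ cover all vertices, so they have rank at least 1.

**There is no morphism.** Suppose $\varphi$ is a finite harmonic morphism of degree at most $d$ from a modification to a tree. The parallel edges force the vertices of each block to have a common image. The images $a_i$ of $A_i$ and $b_i$ of $B_i$ are distinct, because $|A_i|+|B_i|>d$.

Each of the $d$ edges from $A_i$ to $B_i$ covers $(a_i,b_i]$. So every point of this interval has exactly one preimage on each of these edges, of local degree 1, and has no other preimage. Each edge therefore ends with a segment mapped isometrically onto $[a_i,b_i]$.

By harmonicity, some half-edge at $x_i$ maps towards $b_i$, so one of these segments is a whole edge. Hence $[a_i,b_i]$ has length 1, and all the segments are whole edges. It follows that $\varphi^*(a_i)=3x_i+P_i$.

Compose $\varphi$ with the retraction onto $[a_1,a_2]$, viewed as a real interval. The resulting function $f$ has divisor $\varphi^*(a_1)-\varphi^*(a_2)$. This determines $f$ up to a constant: it is linear on edges, equal to 0 on $A_1\cup B_1$, to 2 on $A_2\cup B_2$, and to 1 at the other vertices.

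Wherever $f$ has nonzero slope, $\varphi$ has the same absolute slope. So $\varphi$ has slope 2 on $x_1x_2$ and slope 1 on $x_1x_3$. Exchanging the indices 2 and 3 gives a contradiction. This completes the proof of Theorem A. ∎

## 5. The lower bound in Theorem B

We use Chan's ladders with different metrics. Put
$$c=\max\{0,\ \lceil(g+1)/2^{d-2}\rceil-3\}.$$
Then $c+1\le g-1\le(c+3)2^{d-2}-2$. So there is a tree $T$ with $g-1$ vertices and valences at most 3, containing a path $P$ with $c$ edges, in which every vertex has *depth* (combinatorial distance from $P$) at most $d-2$.

Take two copies of $T$, and join corresponding vertices $v,v'$ by $3-\operatorname{val}_T(v)$ rungs. The resulting graph is trivalent and bridgeless, of genus $g$. For corresponding edges $e,e'$ require:

- $\ell_{e'}=(d-1)\ell_e$, if $e$ lies in $P$;
- $d-j-1<\ell_{e'}/\ell_e<d-j$, if $e$ joins depths $j-1$ and $j$.

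The rungs have arbitrary lengths. These metrics form a cone of dimension $3g-3-c$.

Map the graph to the second copy of $T$, contracting the rungs. On the first copy, use slope $d-1$ along $P$. Split an edge from depth $j-1$ to depth $j$ into two parts, with slopes $d-j$ and then $d-j-1$. The inequalities above make this possible.

Put $m=1$ on the second copy. On the first copy, put $m=d-1-j$ at vertices of depth $j$, and $m=d-j$ at the splitting points just described. The hypotheses of Lemma 1 hold.

In $\sum m-\sum\mu$, the second copy contributes 1 and the path $P$ in the first copy contributes $d-1$. Each further edge, together with its deeper endpoint, contributes 0. So all these graphs are $d$-gonal. ∎

## 6. Proof of Theorem C

Let $D$ be effective, of degree $d$ and rank at least 1. Put $R=R(D)$ and $D_f=D+\operatorname{div}f$. Let $O$ be the support of $D$, call its points *roots*, and put $n=|O|$. Let $G$ be the canonical model with the roots added as vertices, and let $E$ be its edge set. We will prove
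$$g+n-1\le2^{d-2}(3g+3n-4-\delta). \tag{5}$$

The plan is to choose $g+n-1$ "witnesses" and a random even subgraph $Z$, so that each witness survives $Z$ with probability at least $2^{2-d}$. We then bound the expected number of survivors by revealing $Z$ one vertex at a time.

### 6.1 Witnesses

An *ascent* for $f\in R$ is a path along which $f$ strictly increases, with no root in its interior. We allow constant paths. A *valley* for $f$ is either

- a nonconstant ascent from a root $p$ to another root, or
- a union of two ascents from a point $p\notin O$ that forms a simple cycle or a simple path between two roots.

**Lemma 2.** *The valleys of the functions in $R$ span $H_1(\Gamma,O;\mathbb R)$.*

*Proof.* Let $\eta$ be a 1-form, constant on each edge, whose integral over every valley is zero. We show that $\eta$ vanishes on relative homology.

For $q\in\Gamma$, let $f_q$ be the largest element of $R$ vanishing at $q$. We have $f_q-f_q(q')\le f_{q'}$ and slopes are bounded, so $f_q$ depends continuously on $q$.

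Since $D$ has positive rank, $D_{f_q}(q)\ge1$. So if $q\notin O$, then $f_q$ has a positive outgoing slope at $q$. An ascent can be continued past any non-root, because $\operatorname{div}f_q\ge0$ there. Hence there is an ascent for $f_q$ from $q$ to a root. Let $\sigma(q)$ be the integral of $\eta$ along it.

Two such ascents differ by a signed sum of valleys, as one sees by cutting them at their common points. So $\sigma$ is well defined, and it vanishes on $O$.

Ascents have slope at least 1, so a limit of ascents is an ascent. Hence $\sigma$ is continuous. Along an edge starting at $x$, the continuous function $\sigma(q)+\int_x^q\eta$ takes only countably many values, so it is constant. Thus $\eta=-d\sigma$, and $\eta$ vanishes on $H_1(\Gamma,O;\mathbb R)$. ∎

A *witness* is a pair $(\gamma,f)$, where $\gamma$ is a valley for $f$, and $f$ is the largest element of $R$ with its restriction to $\gamma$. By Lemma 2 we can fix $g+n-1$ witnesses whose valleys form a basis of $H_1(\Gamma,O;\mathbb R)$. From now on we consider only these.

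Let $p$ be the lowest point of $\gamma$. By maximality $f=\max(f,f(p))$, so $p$ is a global minimum of $f$. It follows that $D_f(p)\ge2$, and therefore
$$|\operatorname{supp}D_f|\le d-1. \tag{6}$$

In particular, we could have chosen $D$ with $n\le d-1$. Inequality (5) remains true when $n$ is increased, and for $n=d-1$ it is Theorem C. So it suffices to prove (5).

### 6.2 Accounting for relations among the lengths

For a vertex set $X$, let $E(X)$ be the set of edges incident to $X$. An edge set $A$ *covers* a vertex $v$ if $E(v)\subseteq A$. Define:

- $r(A)=g-b_1(G-A)$, the rank of the coordinates $A$ on the cycle space over any field;
- $\nu(A)$, the dimension of the space of rational linear relations among the lengths of the edges of $A$;
- $w(A)$, the sum of $\operatorname{val}(v)-3$ over the non-roots $v$ covered by $A$.

The function $r$ is submodular, while $\nu$ and $w$ are supermodular. Since $G$ is bridgeless, $r(\{e\})=1$ for every edge $e$. By conservation of flow at a vertex $v$,
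$$\text{if }j\ge1\text{ half-edges at }v\text{ lie outside }A,\text{ then }r(A\cup E(v))\le r(A)+j-1. \tag{7}$$

For a witness $(\gamma,f)$, let $S_f$ be the set of edges containing an interior chip of $D_f$.

**Lemma 3.** *There is an edge set $Y\supseteq E(O)$ such that:*

*(i) the lengths of the edges outside $Y$ are linearly independent over $\mathbb Q$;*

*(ii) $r(Y)-r(E(O))\le\nu(E)+w(Y)$;*

*(iii) for each witness, either $D_f$ has a chip at a vertex covered by $Y$, or $r(Y\cup S_f)<r(Y)+|S_f|$.*

*Proof.* Put $\psi=\nu+w-r$, which is supermodular. We choose vertices $v_0,v_1,\dots$ recursively. Let $A_i$ be the largest maximizer of $\psi$ among the sets containing $E(O\cup\{v_0,\dots,v_{i-1}\})$. Supermodularity shows that $A_i$ exists and that $A_i\subseteq A_{i+1}$. By (7) and maximality,
$$\text{a vertex with two half-edges in }A_i\text{ is covered by }A_i. \tag{8}$$

*Step 1: a candidate for $Y$.* Write $A=A_i$. On $E\setminus A$ consider two matroids, with rank functions
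$$B\mapsto\nu(E)-\nu(E\setminus B)\qquad\text{and}\qquad B\mapsto r(A\cup B)-r(A).$$
The first is represented by the coordinates on the space of relations. Maximality of $A$ gives $\nu(A\cup B)-\nu(A)\le r(A\cup B)-r(A)$ for all $B$.

By matroid intersection, there is a common independent set $C$ of size $\nu(E)-\nu(A)$. It is a basis of the first matroid, so
$$\text{every relation vanishing on }C\text{ is supported on }A. \tag{9}$$
Thus $Y=A\cup C$ satisfies (i). If it satisfies (iii), we stop.

*Step 2: choosing $v_i$.* Otherwise, take a witness $(\gamma,f)$ violating (iii). Then $S_f$ is disjoint from $Y$, and the coordinates $S_f\cup C$ are independent on the cycles vanishing on $A$. So for every rational cycle $z$, there is a rational cycle $z'$ that agrees with $z$ on $A$ and vanishes on $S_f\cup C$.

Orient the edges. On each edge $e\notin S_f$, the function $f$ has a constant slope $\omega_e$. Integrating $df$ over $z'$ gives the relation $\sum\omega_ez'_e\ell_e=0$. By (9),
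$$\sum_{e\in A}\omega_ez_e\ell_e=0\quad\text{for every rational cycle }z. \tag{10}$$

Let $F_i=\{e\in A:\omega_e\ne0\}$. Since $D_f$ has no chip at a covered vertex,
$$\text{no non-root covered by }A_i\text{ has degree 1 in }F_i. \tag{11}$$
For the same reason, every root meets $F_i$.

Choose a component of $F_i$ containing a root, and let $v_i$ be a vertex of it where $f$ is smallest. If $v_i$ were covered by $A_i$, it would carry a chip of $D_f$. So it is not covered, and $A_{i+1}\ne A_i$. The process therefore stops at some index $t$.

*Step 3: the bound (ii).* Let $H_i=\bigcup_{i\le j<t}F_j$. Let $Q_i$ consist of the vertices $v_j$ with $i\le j<t$, together with the non-roots of degree at least 2 in $H_i$. Put $B_i=H_i\cup E(O\cup Q_i)$. We show by downward induction that
$$r(B_i)-r(E(O))\le\nu(H_i)+\sum_{v\in Q_i}(\operatorname{val}(v)-3). \tag{12}$$
This is trivial for $i=t$.

Let $N=F_i\setminus H_{i+1}$. Projecting the relations (10) to the coordinates $N$ gives $\nu(H_i)-\nu(H_{i+1})\ge r(N)$.

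Adding $N$ to $B_{i+1}$ raises $r$ by at most $r(N)$. By (7), covering each new vertex $v\in Q_i$ then costs at most $\operatorname{val}(v)-3$, with at most one extra unit for $v_i$. So (12) follows if $v_i\in Q_{i+1}$. It also follows if $N$ meets $B_{i+1}$, since adding $N$ then costs at most $r(N)-1$.

By (11), a non-root that is covered by $A_{i+1}$ and meets $H_{i+1}$ lies in $Q_{i+1}$. So if $v_i\notin Q_{i+1}$, then $v_i$ does not meet $H_{i+1}$.

In that case, follow a path in $F_i$ from a root to $v_i$. Let $e$ be its first edge in $N$, starting at $u$. Either $u$ is a root, or $u$ meets $H_{i+1}$ and is covered by $A_i$, by (8). In the latter case $u\in Q_{i+1}$. In both cases $e\in B_{i+1}$. This proves (12).

Since $B_0\supseteq E(O\cup\{v_0,\dots,v_{t-1}\})$, we obtain $\psi(A_t)\ge\psi(B_0)\ge-r(E(O))$. As $r(Y)=r(A_t)+\nu(E)-\nu(A_t)$, this gives (ii). ∎

### 6.3 The random even subgraph

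Fix $Y$ as in Lemma 3. Let $Z$ be uniformly distributed in the $\mathbb F_2$-cycle space of $G-Y$, and view $Z$ as a set of edges.

At each non-root of valence at least 4, fix two half-edges. Call that vertex *blocked* if exactly one of them lies in $Z$. Call a trivalent non-root blocked if $Z$ passes through it. Roots are never blocked.

A witness $(\gamma,f)$ *survives* if $Z\cap S_f=\emptyset$ and no blocked vertex carries a chip of $D_f$.

If $Z\cap S_f=\emptyset$, then $f$ is linear on each edge of $Z$. Integrating $df$ around each cycle in $Z$ and using (i), we find that
$$f\text{ is constant on every edge of }Z. \tag{13}$$

**Lemma 4.** *Each witness survives with probability at least $2^{2-d}$.*

*Proof.* Survival imposes one homogeneous linear condition on $Z$ for each edge of $S_f$, and at most one more for each vertex carrying a chip. This needs comment only at a trivalent non-root. There $f$ is nonconstant on some incident edge, which $Z$ already avoids by (13). So it suffices to avoid one other incident edge.

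By (6), there are at most $d-1$ conditions. By (iii), either a chip lies at a covered vertex and imposes no condition, or the conditions from $S_f$ are dependent. So the conditions have rank at most $d-2$. ∎

It remains to show that the expected number of survivors is at most $3g+3n-4-\delta$.

### 6.4 The exploration

We grow a forest $K$ with one root in each component, starting from $K=O$. This is a randomized relative of the graph searches derived from Dhar's burning algorithm in [BDGS].

Let $X$ be the current vertex set of $K$. At each stage we know which edges of $E(X)$ lie in $Z$. We use the following terms.

- A witness is *alive* if its conditional probability of surviving is positive.
- A *region* is a component of $\Gamma\setminus K$. It is *active* if it meets the valley of an alive witness.
- A *port* of a region $U$ is a half-edge at $X$ pointing into $U$. It is *dead* if it lies in $Z$ and its vertex is blocked, and *live* otherwise. Let $\lambda(U)$ be the number of live ports.
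- If $U$ contains vertices, its *core* $U^\circ$ is the closed connected subgraph induced on them. The edges from $X$ to $U^\circ$ are its *legs*, and their endpoints in $U^\circ$ are its *gates*.

By (13), an edge of $E(X)$ on which the function of an alive witness is nonconstant does not lie in $Z$.

Suppose a witness $(\gamma,f)$ has $\gamma\subset U$. Then $\gamma$ is a cycle in $U^\circ$. Let $b(f,U)$ be the minimum of $f$ over the gates. We need two observations.

**Comparison.** *If $h\in R$ vanishes on $U^\circ$, then $f\ge h+b(f,U)$ outside $U^\circ$. In particular, $f\ge b(f,U)$ there.*

To see this, replace $f$ by $\max(f,h+b(f,U))$ outside $U^\circ$. The result is continuous, and its outgoing slopes at the gates have not decreased, so it lies in $R$. It agrees with $f$ on $\gamma$, so it equals $f$ by maximality.

**Feeding legs.** *There is a leg along which $f$ has positive slope when leaving the gate, and whose gate maximizes $f$ on $U^\circ$.*

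Indeed, let $M$ be the set where $f|_{U^\circ}$ is maximal. It contains no root, so the slopes of $f$ leaving $M$ have nonnegative sum. Those inside $U^\circ$ are negative, and there is at least one, since $f$ is nonconstant on $\gamma$. So some leg has positive slope. We call such a leg a *feeding leg* of the witness.

**The rule.** While some active region $U$ contains a vertex, choose such a region and choose one of its legs as follows.

- If $U$ contains the whole valley of some alive witness, choose a feeding leg of such a witness.
- Otherwise, choose a leg lying on the valley of an alive witness.

In both cases the chosen leg is not in $Z$. Add the leg and its gate $v$ to $K$, and reveal $Z$ on $E(v)$.

**Lemma 5.** *At every stage, every active region has at least two live ports.*

*Proof.* We first establish an invariant.

> If $(\gamma,f)$ is alive and $\gamma\subset U$, then $f(u)>b(f,U)$ for every blocked $u\in X$ with a port into $U$.

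This is vacuous at the start. Suppose we add $v\in U$ to $K$, and that afterwards $(\gamma,f)$ is alive with $\gamma$ in a new region $U'\subset U$. Comparison, applied to $U'$, gives $b(f,U')\le b(f,U)$. So we need only treat the case where $v$ is blocked and $f(v)=b(f,U)$.

The chosen leg was a feeding leg of some witness $(\gamma_0,f_0)$. The function $h=\max(f_0-f_0(v),0)$ lies in $R$, vanishes on $U^\circ$, and has positive slope from $v$ along that leg. By comparison, $f$ also has positive slope there.

Since $v$ is blocked and $(\gamma,f)$ is alive, $D_f(v)=0$. So $f$ has a negative outgoing slope at $v$. Points near $v$ lie outside the core of $U'$, so comparison gives $b(f,U')<f(v)$. This proves the invariant.

Now let $U$ meet the valley $\gamma$ of an alive witness $(\gamma,f)$. If $\gamma\not\subset U$, then $\gamma$ uses two ports of $U$, and both are live.

If $\gamma\subset U$, then a feeding leg, with gate $v$, gives one live port. Suppose it is the only one. Since $\Gamma$ is bridgeless, there is another leg. Every other leg has a dead port, so $f$ is constant on it, and the invariant shows that its gate has value greater than $b(f,U)$. Therefore $f(v)=b(f,U)$, and some gate has a larger value. This contradicts the fact that $v$ maximizes $f$ on $U^\circ$. ∎

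### 6.5 A supermartingale

Put $\kappa=r(Y\cup E(X))-r(E(X))\ge0$, and define
$$\Psi=\sum_{U\text{ active}}(\lambda(U)-1)\ +\ \kappa\ +\sum_{\substack{v\notin X\\ v\text{ not covered by }Y}}(\operatorname{val}(v)-3).$$

**Lemma 6.** *The conditional expected change of $\Psi$ in each step is at most 0.*

*Proof.* Suppose we add a vertex $v\in U$ of valence $k$. Put
$$\varepsilon=r(E(X\cup v))-r(E(X)),\qquad \varepsilon'=r(Y\cup E(X\cup v))-r(Y\cup E(X)).$$
Then $0\le\varepsilon'\le\varepsilon$, and $\kappa$ drops by $\varepsilon-\varepsilon'$.

Suppose $U$ splits into regions $U_1,\dots,U_j$. The Euler characteristic gives $\varepsilon=k-1-j\le k-2$.

Let $U_i$ have $a_i$ old live ports and $t_i\ge1$ ports at $v$. Then $\sum a_i=\lambda(U)-1$ and $\sum t_i=k-1$. Whether or not it is active, $U_i$ contributes at most $a_i+t_i-1$ to $\Psi$. The other regions can only become inactive. So the first sum in $\Psi$ increases by at most $\varepsilon$.

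If $v$ is covered by $Y$, then $\varepsilon'=0$, and the drop in $\kappa$ compensates for this increase. If $v$ is not covered, the last two terms of $\Psi$ drop by $\varepsilon-\varepsilon'+k-3$. This compensates unless $\varepsilon'=\varepsilon=k-2$.

In that remaining case $j=1$. Given the history, $Z$ is uniform on a coset of the cycle space of $G-(Y\cup E(X))$. Since $\varepsilon'=k-2$ and the chosen leg is not in $Z$, the restriction of $Z$ to the other $k-1$ half-edges at $v$ is a uniformly random even subset.

Hence $v$ is blocked with probability $1/2$, and then at least two new ports are dead. Using $\lambda(U)\ge2$, the first sum increases by at most $k-2$ minus the number of new dead ports, even if $U_1$ is inactive. Its expected increase is therefore at most $k-3$, which is the drop in the last term. ∎

When the exploration ends, each active region is an open edge with two live ports. The valleys of the survivors lie in the union of $K$ and these edges, and they are linearly independent in $H_1(\Gamma,O;\mathbb R)$. Since $H_1(K,O;\mathbb R)=0$, the number of survivors is at most the number of active regions. This in turn is at most the final value of $\Psi$.

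By Lemma 3(ii), the initial value of $\Psi$ is at most
$$\sum_{v\in O}\operatorname{val}(v)-1+\nu(E)+\sum_{v\notin O}(\operatorname{val}(v)-3).$$
Subdividing edges does not shrink the span of the lengths, so $\nu(E)\le|E|-\delta$. Also $|E|+\sum_v(\operatorname{val}(v)-3)=3g-3$. So the initial value is at most $3g+3n-4-\delta$.

Lemmas 4 and 6 now give
$$(g+n-1)\,2^{2-d}\le\mathbb E[\text{number of survivors}]\le3g+3n-4-\delta .$$
This is (5). Theorem C follows, and with Section 5 so does Theorem B. ∎
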